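\documentclass[a4paper]{amsart}
\usepackage{amssymb,a4wide,enumerate,mathrsfs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\myicon}{$\,\,\,\triangleright$}
\newcommand{\step}[1]{\medskip\noindent\underline{\emph{Step~#1:}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{addendum}[thm]{Addendum}
\newtheorem{setting}{Setting}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title{Local Flexibility by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local flexibility theorem of B\"ar and Hanke for open partial differential relations.
It covers arbitrary closed subsets, arbitrary fiber bundles, all regularity classes of the original statement, and compact families.
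The global deformation is given by one formula, in which copies of the local deformation, run at different constant speeds, are averaged with a Whitney partition of unity.
\end{abstract}

\maketitle

\section{Introduction}

An exercise in Gromov's book \cite[Section~2.2.7~(H')]{Gromov86}, taken up again in \cite[p.~693~f.]{Gromov18}, concerns solutions of an open differential relation of order $k$ which are deformed near a subset.
It asserts that the deformation can be cut off without violating the relation if it does not move the $(k-1)$-jet along the subset.
Gromov stated this for sufficiently regular subsets, and B\"ar and Hanke \cite[Theorem~1.2]{BH22} proved it for all closed ones.
Their theorem has become a tool for deforming Riemannian metrics under curvature constraints; see \cite{FHH,Frerichs} for recent examples.

The purpose of this note is to prove the theorem in full by an elementary averaging argument.
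Apart from calculus, we use only that manifolds embed as closed submanifolds of Euclidean spaces and that submanifolds have tubular neighborhoods \cite{Hirsch}.
Manifolds are Hausdorff, second countable and without boundary.
The hypotheses are collected in the following

\begin{setting}\label{setting}
We are given
\begin{enumerate}[\myicon]
\item a smooth fiber bundle $\pi:X\to V$ over a smooth manifold;
\item subsets $V_0\subset U\subset V$, with $V_0$ closed and $U$ open in $V$;
\item an integer $k\ge0$ and an open subset $\RR$ of the jet bundle $J^kX$;
\item a solution $f_0\in C^k(V,X)$ of $\RR$;
\item a continuous path $F:[0,1]\to C^k(U,X)$ of solutions of $\RR$ which starts at $f_0|_U$.
\end{enumerate}
If $k\ge1$, we require that $j^{k-1}F(t)=j^{k-1}f_0$ at all points of $V_0$ and for all $t$.
\end{setting}

A \emph{solution} of $\RR$ is a section whose $k$-jet takes its values in $\RR$.
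Spaces of sections carry the weak topology.
As in \cite[Section~3]{BH22}, a path $F$ belongs to $C^\ell([0,1],C^\kappa(U,X))$ if, in local coordinates, the derivatives $\partial_t^qD_v^\alpha$ of $(t,v)\mapsto F(t)(v)$ exist and are continuous for $q\le\ell$ and $|\alpha|\le\kappa$.
We then say that $F$ is \emph{of class $(\ell,\kappa)$}.
The path in Setting~\ref{setting} is of class $(0,k)$.

\begin{dfn}\label{def:glob}
A \emph{globalization} of $F$ is a continuous path $f:[0,1]\to C^k(V,X)$ of solutions of $\RR$, together with an open set $U_0$ satisfying $V_0\subset U_0\subset U$, such that
\begin{enumerate}[\myicon]
\item $f(0)=f_0$;
\item $f(t)=F(t)$ on $U_0$ for every $t$;
\item $f(t)=f_0$ on $V\setminus U$ for every $t$.
\end{enumerate}
\end{dfn}

\begin{thm}[B\"ar--Hanke]\label{thm:main}
In Setting~\ref{setting}, the path $F$ has a globalization $f$.

If $f_0$ is $C^\kappa$ and $F$ is of class $(\ell,\kappa)$, where $k\le\kappa\le\infty$ and $0\le\ell\le\infty$, then $f$ can be chosen of class $(\ell,\kappa)$.
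\end{thm}

\begin{rem}\label{rem:earlier}
The proof in \cite{BH22} is the only earlier one known to us for arbitrary closed sets.
It starts from the ansatz $f(t)(v)=F(\tau(v)t)(v)$ with a smooth cutoff function $\tau$.
This function is assembled from anisotropic pieces adapted to generalized tangent spaces of $V_0$, by induction over the dimension of these spaces.
As differentiating the ansatz produces $t$-derivatives of $F$, a mollification in $t$ follows, and the case $k=0$ is treated separately.
For vector bundles and compact smooth submanifolds $V_0$, the same authors give a short proof of an equivariant version in \cite[Appendix~A]{BH25}.
\end{rem}

\begin{rem}\label{rem:method}
After a reduction to maps between Euclidean spaces, we put instead
\[
f(t)=\sum_i\varphi_i\cdot F(\tau_i\,t),
\]
where $(\varphi_i)$ is a Whitney partition of unity on the complement of $V_0$ and the $\tau_i\in[0,1]$ are \emph{constants}.
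The regularity of $f$ is then evident.
Derivatives of the $\varphi_i$ blow up near $V_0$, but they only multiply differences $F(s)-F(s')$, whose vanishing along $V_0$ exactly compensates for this.
The error is small because $s$ is close to $s'$.
None of the constructions listed in Remark~\ref{rem:earlier} is needed, and $V_0$ enters the estimates only through its distance function.

The ingredients are classical.
The partition of unity, and the way it is played off against Taylor's formula, come from Whitney's extension theorem \cite{Whitney}; see also \cite[Chapter~VI]{Stein}.
Spreading short time intervals over ever smaller neighborhoods is the idea of Gromov's compression of deformations \cite[Section~2.2.3]{Gromov86}; see also \cite[Section~6]{Pansu}.
The logarithmic profile which determines the $\tau_i$ is a variant of that in \cite[Appendix~B]{BH22}, and the passage to a Euclidean base follows \cite[Section~3, Step~2]{BH22}.
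\end{rem}

Section~\ref{sec:prep} provides the functions $\varphi_i$ and the cutoff function from which the $\tau_i$ are sampled.
Section~\ref{sec:proof} contains the proof of the theorem and of its family version.

\section{Whitney partitions and slowly varying cutoff functions}\label{sec:prep}

\begin{notation}
Euclidean spaces carry the maximum norm, and $B(x,r)$ is the \emph{closed} ball of radius $r\ge0$ about $x$.
For a $C^k$-map $g$ from an open subset of $\R^n$ to $\R^m$ we regard $j^kg(x)$ as the vector $(D^\alpha g(x))_{|\alpha|\le k}$, where $|\alpha|=\alpha_1+\dots+\alpha_n$.
Throughout this section $A\subset\R^n$ is closed and nonempty, and $d:=\dist(\cdot,A)$.
Note that $d$ is $1$-Lipschitz.
\end{notation}

We begin with Whitney's construction, in the form in which we use it.

\begin{lem}\label{lem:whitney}
There are a locally finite smooth partition of unity $(\varphi_i)_{i\in I}$ on $\R^n\setminus A$, points $y_i\in\R^n\setminus A$, and a constant $C=C(n,k)>0$ with the following properties.
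Let $x\notin A$ and $I_x:=\{i\in I\mid x\in\supp\varphi_i\}$.
\begin{enumerate}[(i)]
\item\label{w1} For $i\in I_x$ we have $|y_i-x|\le d(x)/2$.
\item\label{w2} For $i\in I_x$ let $g_i$ be an $\R^m$-valued $C^k$-map defined near $B:=B(x,d(x))$.
Suppose that $|j^kg_i|\le\eps$ on $B$ and that the derivatives of $g_i$ of order less than $k$ vanish on $A\cap B$.
Then
\[
\Big|j^k\Big(\sum_{i\in I_x}\varphi_i\,g_i\Big)(x)\Big|\le C\eps .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix a smooth function $\psi:\R^n\to[0,1]$ with support in $B(0,1)$ and with $\psi=1$ on $B(0,\frac12)$.
Let $I$ be the set of pairs $i=(r_i,y_i)$ such that $r_i$ is an integer power of $2$, $y_i\in r_i\Z^n$, and $3r_i\le d(y_i)\le9r_i$.
On $\R^n\setminus A$ put
\[
\psi_i(x):=\psi\Big(\frac{x-y_i}{r_i}\Big),\qquad S:=\sum_{i\in I}\psi_i,\qquad\varphi_i:=\frac{\psi_i}{S}.
\]
If $x\in\supp\psi_i$, then
\[
|x-y_i|\le r_i\qquad\text{and}\qquad 2r_i\le d(x)\le10r_i .
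\]
This gives \eqref{w1} and local finiteness.
It also leaves at most $3$ choices for $r_i$ and then at most $3^n$ for $y_i$, so $I_x$ has at most $3^{n+1}$ elements.
Given $x\notin A$, choose a power $r$ of $2$ with $4r\le d(x)<8r$ and a point $y\in r\Z^n$ with $|x-y|\le r/2$.
Then $(r,y)\in I$, whence $S(x)\ge1$.

Write $\lesssim$ for an inequality up to a factor depending only on $n$ and $k$.
For $|\alpha|\le k$ the above shows $|D^\alpha\psi_i|\lesssim d^{-|\alpha|}$ and $|D^\alpha S|\lesssim d^{-|\alpha|}$.
Since $S\ge1$, the quotient rule gives
\[
|D^\alpha\varphi_i|\lesssim d^{-|\alpha|}.
\]
For \eqref{w2}, pick $a\in A$ with $|x-a|=d(x)$, and let $\beta\le\alpha$ with $|\alpha|\le k$.
The derivatives of $g_i$ of order less than $|\alpha|$ vanish at $a$, and those of order $|\alpha|$ are bounded by $\eps$ on the segment from $a$ to $x$.
By Taylor's formula,
\[
|D^\beta g_i(x)|\lesssim\eps\,d(x)^{|\alpha|-|\beta|}.
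\]
Hence $|D^{\alpha-\beta}\varphi_i(x)\cdot D^\beta g_i(x)|\lesssim\eps$, and \eqref{w2} follows from the product rule.
\end{proof}

Next we need a function which passes from $1$ near $A$ to $0$ further out and varies little on each ball $B(x,d(x)/2)$.
It need not be smooth.

\begin{lem}\label{lem:cutoff}
Let $\rho:\R^n\to[0,\infty)$ be $1$-Lipschitz and positive on $A$.
Then there are a function $\tau:\R^n\setminus A\to[0,1]$ and an open set $U_0$ with $A\subset U_0\subset\{\rho>0\}$ such that, for all $x\notin A$ and $y\in B(x,d(x)/2)$,
\begin{enumerate}[(i)]
\item\label{c1} $\tau(y)=1$ if $x\in U_0$;
\item\label{c2} $\tau(y)=0$ if $d(x)\ge\rho(x)$;
\item\label{c3} $|\tau(y)-\tau(x)|\le\frac23\rho(x)$ if $d(x)<\rho(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a\ge0$ and $b>0$ let $h(a,b):=a\ln(a/b)$ if $a>b$, and $h(a,b):=0$ otherwise.
This function is continuous.
Put
\[
\tau:=\min\{1,\,h(\rho/3,d)\}.
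\]
The open set $O:=\{\rho>0,\ 3d<\rho\,e^{-3/\rho}\}$ contains $A$, and $\tau=1$ on $O\setminus A$.
So \eqref{c1} holds for the open set $U_0:=\{x\in\R^n\mid B(x,d(x)/2)\subset O\}$, which lies between $A$ and $O$.

For $x\notin A$ and $y\in B(x,d(x)/2)$ we have
\[
\frac{\rho(y)}{3d(y)}\le\frac{\rho(x)+d(x)/2}{3d(x)/2}\le L:=\max\Big\{1,\frac{\rho(x)}{d(x)}\Big\}.
\]
If $d(x)\ge\rho(x)$, then $L=1$, and \eqref{c2} follows.
Otherwise $L=\rho(x)/d(x)$.
The segment from $(\rho(x)/3,d(x))$ to $(\rho(y)/3,d(y))$ lies in the convex set $\{a\le Lb\}$.
At its points with $a>b$ we have
\[
|\partial_ah|=1+\ln(a/b)\le a/b=|\partial_bh|\le L,
\]
and at its other points $h$ vanishes.
Integration along the segment yields
\[
|\tau(y)-\tau(x)|\le L\,\big(\tfrac13+1\big)\,|y-x|\le\tfrac23\rho(x).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The first assertion is the case $(\ell,\kappa)=(0,k)$ of the second, so we prove the latter.
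We may assume $V_0\ne\emptyset$, since otherwise $f(t):=f_0$ and $U_0:=\emptyset$ will do.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\underline{\emph{Step~1:}}
We reduce to the case where $V$ is open in $\R^n$, $V_0$ is closed in $\R^n$, and $X=V\times\R^m$.

Choose a smooth embedding $e:X\to\R^m$.
Then $(\pi,e)$ embeds $X$ into $V\times\R^m$.
For $z\in X$ let $E_z\subset\R^m$ be the orthogonal complement of $de(\ker d_z\pi)$.
The spaces $0\times E_z$ are complementary to the tangent spaces of $(\pi,e)(X)$.
Hence $(z,\xi)\mapsto(\pi(z),e(z)+\xi)$ maps a neighborhood of the zero section of the bundle $E\to X$ diffeomorphically onto an open tubular neighborhood $W\subset V\times\R^m$.
Its projection $P:W\to X$ is smooth and satisfies
\[
\pi(P(v,w))=v,\qquad P(\pi(z),e(z))=z .
\]
Next, embed $V$ as a closed submanifold of $\R^n$, $n\ge1$, and let $p:V'\to V$ be a smooth retraction of an open neighborhood.
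A local map $g$ from $V'$ to $\R^m$ induces the local section $\check g(v):=P(v,g(v))$ of $X$, defined at those $v\in V$ with $(v,g(v))\in W$.

Let $\RR'$ consist of all $k$-jets of maps $g$ at points of $V'\setminus V$, together with those at points $v\in V$ for which $(v,g(v))\in W$ and $j^k\check g(v)\in\RR$.
This relation is open, because $V$ is closed in $V'$ and $j^k\check g(v)$ depends continuously on $(v,j^kg(v))$.
The data
\[
V',\quad V_0,\quad p^{-1}(U),\quad\RR',\quad e\circ f_0\circ p,\quad e\circ F(t)\circ p
\]
satisfy the hypotheses of the theorem for the same $\ell$ and $\kappa$.
If $g(t)$ is a globalization of class $(\ell,\kappa)$ for them, with open set $U_0'$, then $\check g(t)$ is one for the original data, with open set $U_0'\cap V$.

From now on we are in the special case, and sections are maps to $\R^m$.
We apply Section~\ref{sec:prep} to $A=V_0$ and take $\varphi_i$, $y_i$, $I_x$ and $C$ from Lemma~\ref{lem:whitney}.

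\step{2}
We measure how much room the relation leaves.
Call a ball $B(x,r)\subset U$ with $0<r\le1$ \emph{admissible} if there is an $\eps>0$ such that, for all $y\in B(x,r)$ and $s,s'\in[0,1]$,
\begin{enumerate}[(a)]
\item\label{a} every $k$-jet at $y$ of distance at most $C\eps$ from $j^kF(s)(y)$ lies in $\RR$;
\item\label{b} $|j^kF(s')(y)-j^kF(s)(y)|\le\eps$ whenever $|s'-s|\le r$.
\end{enumerate}
Every $x\in U$ is the center of an admissible ball.
Indeed, over a fixed ball in $U$ about $x$, the jets of all the $F(s)$ form a compact subset of the open set $\RR$, so \eqref{a} holds there for some $\eps$.
Uniform continuity then gives \eqref{b} for small $r$.

For $x\in\R^n$ let $\rho(x)$ be the supremum of the radii of admissible balls about $x$, and $\rho(x):=0$ if there are none.
Thus $\{\rho>0\}=U$.
A ball of positive radius inside an admissible ball is admissible.
Therefore $\rho(y)\ge\rho(x)-|x-y|$ for all $x,y$, that is, $\rho$ is $1$-Lipschitz.

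\step{3}
We define $f$.
Take $\tau$ and $U_0\subset U$ from Lemma~\ref{lem:cutoff}, put $\tau_i:=\tau(y_i)$, and set
\begin{equation}\label{eq:f}
f(t):=\begin{cases}
\sum_{i\in I}\varphi_i\cdot F(\tau_i\,t)&\text{on }V\setminus V_0,\\
F(t)&\text{on }V_0.
\end{cases}
\end{equation}
Here $F(0)$ stands for $f_0$, which is defined on all of $V$.
Near a point $x\in V\setminus V_0$ only the finitely many indices $i\in I_x$ contribute.
By Lemma~\ref{lem:whitney}~\eqref{w1}, we may use Lemma~\ref{lem:cutoff} with $y=y_i$ for each of them.
\begin{enumerate}[\myicon]
\item If $d(x)\ge\rho(x)$, then all these $\tau_i$ vanish, so $f(t)=f_0$ near $x$.
This applies to every $x\in V\setminus U$.
In particular, \eqref{eq:f} is well defined.
\item If $x\in U_0$, then all these $\tau_i$ equal $1$.
So $f(t)=F(t)$ on the whole of $U_0$.
\end{enumerate}
Clearly $f(0)=f_0$.
Near each point of $V$, the path $f$ coincides with $f_0$, with $F$, or with a finite sum of paths $t\mapsto\varphi_i\cdot F(\tau_i\,t)$.
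Hence it is of class $(\ell,\kappa)$.

\step{4}
We show that $f(t)$ solves $\RR$ at each $x\in V$.
If $x\in V_0$ or $d(x)\ge\rho(x)$, then $f(t)$ agrees near $x$ with one of the solutions $F(t)$ and $f_0$.
So let $0<d(x)<\rho(x)$.
Then $r:=\max\{d(x),\frac23\rho(x)\}$ is less than $\rho(x)$, and $B(x,r)$ is admissible, with some $\eps$.
Fix the number $s:=\tau(x)t$.
Near $x$ we have
\[
f(t)-F(s)=\sum_{i\in I_x}\varphi_i\,g_i,\qquad g_i:=F(\tau_i\,t)-F(s).
\]
By Lemma~\ref{lem:cutoff}~\eqref{c3} we have $|\tau_i\,t-s|\le r$, so \eqref{b} gives $|j^kg_i|\le\eps$ on $B(x,r)\supset B(x,d(x))$.
The derivatives of $g_i$ of order less than $k$ vanish on $V_0$ by hypothesis.
Thus Lemma~\ref{lem:whitney}~\eqref{w2} yields
\[
|j^kf(t)(x)-j^kF(s)(x)|\le C\eps ,
\]
and $j^kf(t)(x)$ lies in $\RR$ by \eqref{a}.
\end{proof}

\begin{rem}
For $\ell\ge k$, the ansatz of B\"ar and Hanke gives, at the cost of $k$ derivatives in $t$, a globalization which takes only values of $f_0$ and $F$; see \cite[Remark~3.3]{BH22}.
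This property is not part of Theorem~\ref{thm:main}, and the average \eqref{eq:f} need not have it.
\end{rem}

Formula \eqref{eq:f} also yields the family version \cite[Addendum~3.4]{BH22}.

\begin{addendum}
Let $K$ be a compact Hausdorff space, and let
\[
f_0:K\to C^\kappa(V,X),\qquad F:K\to C^\ell([0,1],C^\kappa(U,X))
\]
be continuous, with $\kappa$ and $\ell$ as in Theorem~\ref{thm:main}.
Suppose that each pair $f_0(\xi)$, $F(\xi)$ is as in Setting~\ref{setting}.
Then there are globalizations $f(\xi)$ of $F(\xi)$, with a common $U_0$, which form a continuous map $f:K\to C^\ell([0,1],C^\kappa(V,X))$.
Whenever $F(\xi)$ is a constant path, so is $f(\xi)$.
\end{addendum}

\begin{proof}
The maps $e$, $P$ and $p$ of Step~1 do not depend on $f_0$ or $F$.
In Step~2, require \eqref{a} and \eqref{b} for all $\xi\in K$ with the same $\eps$.
For a ball $B\subset U$, the map $(\xi,s,y)\mapsto j^kF(\xi)(s)(y)$ is continuous on the compact space $K\times[0,1]\times B$.
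So it has compact image and is uniformly continuous in $s$, uniformly in $\xi$ and $y$.
Hence admissible balls exist as before.
Now $\rho$, $U_0$ and the $\tau_i$ are independent of $\xi$, and Steps~3 and~4 apply to each $\xi$.
Continuity in $\xi$ and the last assertion can be read off from \eqref{eq:f}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH22}
C.~B\"ar and B.~Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. \textbf{75} (2022), no.~6, 1377--1415; arXiv:1809.05703.

\bibitem{BH25}
C.~B\"ar and B.~Hanke, \emph{Contractibility of spaces of positive scalar curvature metrics with symmetry}, arXiv:2503.16232.

\bibitem{FHH}
G.~Frenck, B.~Hanke and S.~Hirsch, \emph{Surgery and total mean curvature}, arXiv:2601.10617.

\bibitem{Frerichs}
H.~Frerichs, \emph{Boundary flexibility for curvature conditions}, arXiv:2609.14581.

\bibitem{Gromov86}
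M.~Gromov, \emph{Partial differential relations}, Ergeb. Math. Grenzgeb. (3), vol.~9, Springer, Berlin, 1986.

\bibitem{Gromov18}
M.~Gromov, \emph{Metric inequalities with scalar curvature}, Geom. Funct. Anal. \textbf{28} (2018), 645--726.

\bibitem{Hirsch}
M.~W.~Hirsch, \emph{Differential topology}, Grad. Texts in Math., vol.~33, Springer, New York, 1976.

\bibitem{Pansu}
P.~Pansu, \emph{Submanifolds and differential forms on Carnot manifolds, after M.~Gromov and M.~Rumin}, arXiv:1604.06333.

\bibitem{Stein}
E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, Princeton, 1970.

\bibitem{Whitney}
H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}

\end{document}
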